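\documentclass[10pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{{\rm(\theenumi)}}

\newcommand{\calo}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\id}{\operatorname{\sf id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\eend}{\mathcal{E}\!\mathit{nd}}
\newcommand{\At}{\operatorname{\sf At}}
\newcommand{\Spf}{\operatorname{Spf}}

\title{An explicit construction of formal moment systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction.}

Let $X$ be a Poisson scheme over a field $k$ of characteristic $0$,
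and let $L$ be a line bundle on $X$. As a rule, there is no way to
extend the bracket from functions to sections of $L$. D. Kaledin
\cite{K2} showed that when $H^2(X,\calo_X)=0$, this can be repaired
by deforming: the pair $\langle X,L\rangle$ extends to a Poisson
formal scheme $\X$ over $k[[t]]$ with a Poisson line bundle $\LL$, in
such a way that the bracket with $t$ is the identity on $\LL$. The
$\gm$-torsor associated to $\LL$ is then a Hamiltonian $\gm$-space
with moment map $t$, and $X$ is its reduction. If also
$H^1(X,\calo_X)=0$, the extension is unique. Such pairs
$\langle\X,\LL\rangle$ are called {\em formal moment systems}. Under
the name of twistor deformations, they are a standard tool in the
study of symplectic resolutions (\cite{K3}, \cite{BPW}).

This note gives a simpler proof of Kaledin's theorem. The original
proof builds $\X$ one power of $t$ at a time. To make a step, it
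first puts a truncated system on an affine scheme into a normal form,
by a second induction (\cite[Lemma 2.3]{K2}), and then globalizes by
comparing two stacks of groupoids (\cite[Lemma 2.4]{K2}). We keep the
outer induction, and the cohomological assumptions enter in the same
way, through extensions of the line bundle. But we replace both
lemmas by a single global formula, so that there is no normal form to
find and nothing to glue.

The idea is as follows. On $\LL$, the bracket with $t^{n+1}$ is the
multiplication by $(n+1)t^n$. Hence a function modulo $t^{n+2}$ is
determined by two things which live one order lower: its class $a$
modulo $t^{n+1}$, and the operator $D$ by which it acts on
$\LL/t^{n+1}\LL$. We simply {\em define} the next structure sheaf to
be the sheaf of such pairs $(a,D)$. Its product and bracket are read
off from the axioms of a Poisson module, and for this reason existence
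and uniqueness both become nearly tautological.

The ingredients of the formula are known. The operators $D$ are
sections of the Atiyah algebra \cite{A}. Lifting Hamiltonian vector
fields to a line bundle goes back to Kostant's prequantization
\cite{Ko}, and it is the usual way to think of Poisson line bundles
(\cite{P}, \cite{G1}, \cite{GP}). The passage from a function to a
pair is a version of the substitution $t\mapsto t+\varepsilon$ in the
$T^1$-lifting method of Z. Ran and Y. Kawamata (\cite{R},
\cite{Kaw}). That method was applied to twistor deformations by
Kaledin \cite[\S 4]{K1} for symplectic resolutions, and by
Y. Namikawa \cite[\S 3]{N} for convex symplectic varieties with
terminal singularities; both use the cohomological deformation theory
of the variety. Related deformations of compact complex Poisson
manifolds were constructed analytically by N. Hitchin \cite{H} and
M. Gualtieri \cite{G2}. What we have not seen in the literature is
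the use of the pairs $(a,D)$ themselves, at every order, as the
functions on the deformation.

We prove the theorem in its full generality, with no assumption of
smoothness, separatedness or finiteness on $X$. No result from the
papers mentioned above is used.

\section{Statements and definitions.}

We work over a field $k$ of characteristic $0$. A {\em Poisson
algebra} is a commutative unital $k$-algebra $A$ with a $k$-bilinear
Lie bracket $\{-,-\}$ which is a derivation in each argument. It will
be convenient to write the axioms of a module in terms of operators.
A {\em Poisson module} over $A$ is an $A$-module $M$ with a $k$-linear
map $A\to\End_k(M)$, $a\mapsto H_a=\{a,-\}$, such that
\begin{align}
[H_a,b]&=\{a,b\},\label{p1}\\
H_{ab}&=aH_b+bH_a,\label{p2}\\
H_{\{a,b\}}&=[H_a,H_b]\label{p3}
\end{align}
for all $a,b\in A$. Here and below, an element of $A$ also stands for
the operator of multiplication by it. The same definitions apply to
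sheaves, and give the notions of a Poisson (formal) scheme and of a
Poisson line bundle. Formulas involving sheaves refer to local
sections. We put $S=\Spf k[[t]]$; formal schemes over $S$ are
$t$-adic.

\begin{defn}[{\cite[Definition 1.3]{K2}}]\label{ms}
A {\em formal moment system} consists of a Poisson formal scheme $\X$,
flat over $S$, and a Poisson line bundle $\LL$ on $\X$, such that
$\{t,\calo_\X\}=0$ and $H_t=\id$ on $\LL$. It {\em extends} a pair
$\langle X,L\rangle$ if we are given an identification of the special
fiber of $\X$ with the Poisson scheme $X$, and of $\LL/t\LL$ with the
line bundle $L$.
\end{defn}

\begin{theorem}[{\cite[Theorem 1.4]{K2}}]\label{main}
Let $X$ be a Poisson scheme over $k$, and let $L$ be a line bundle on
$X$.
\begin{enumerate}
\item If $H^2(X,\calo_X)=0$, then $\langle X,L\rangle$ extends to a
formal moment system.
\item If $H^1(X,\calo_X)=0$, then any two formal moment systems which
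extend $\langle X,L\rangle$ are isomorphic, by an isomorphism which
is the identity on $\langle X,L\rangle$.
\end{enumerate}
\end{theorem}

\subsection{The first order.}
The following special case may serve as a guide; the proof does not
depend on it. The Atiyah algebra $\At(L)$ consists of the operators
$D$ on $L$ such that $[D,-]$ is a derivation of $\calo_X$. It is an
extension of the tangent sheaf $\T_X$ by $\calo_X$. Pulling it back
along the map $\calo_X\to\T_X$, $a\mapsto\{a,-\}$, we get an extension
$$
0\longrightarrow\calo_X\longrightarrow\calo_X\times_{\T_X}\At(L)
\longrightarrow\calo_X\longrightarrow0 .
$$
A Poisson structure on $L$ is a splitting of this sequence which
satisfies \eqref{p2} and \eqref{p3}, and there may be none (the
obstructions are described in \cite[Proposition 9]{G1}). However, the
middle term always acts on $L$. It will be our sheaf $\calo_\X/t^2$,
with $t=(0,\id)$.

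\section{Proofs.}

Fix $X$ and $L$. For $n\geq0$, call a {\em deformation of order $n$}
a sheaf $A$ of flat $k[t]/t^{n+1}$-algebras on $X$, with a Poisson
bracket such that $\{t,A\}=0$, and with a Poisson isomorphism
$A/tA\cong\calo_X$. Over $k[t]/t^{n+1}$, flatness amounts to the
condition
\begin{equation}\label{flat}
t^na=0\quad\Longleftrightarrow\quad a\in tA,
\end{equation}
which says that multiplication by $t^n$ identifies $\calo_X$ with
$t^nA$. A square-zero extension of a scheme by a quasi-coherent sheaf
is a scheme (\cite{St}), so $\langle X,A\rangle$ is automatically a
scheme. The next definition is a slight variant of
\cite[Definition 2.1]{K2}.

\begin{defn}\label{ms.n}
A {\em system of order $n$} is a pair $\langle A,M\rangle$ of a
deformation $A$ of order $n$ and an invertible $A$-module $M$,
together with an isomorphism $M/tM\cong L$ and a structure of a
Poisson $A$-module on the quotient $M/t^nM$ such that $H_t=\id$.
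\end{defn}

Thus a system of order $0$ is just $\langle\calo_X,L\rangle$. Whenever
$t$ is central and $H_t=\id$, the operators $H_a$ commute with $t$ by
\eqref{p1}, and \eqref{p2} shows that $H_a\equiv0 \bmod t^n$ for $a$
divisible by $t^{n+1}$. Therefore a formal moment system extending
$\langle X,L\rangle$, or a system of order greater than $n$, restricts
to a system of order $n$ by reduction modulo $t^{n+1}$. Conversely, a
sequence of systems $\langle A_n,M_n\rangle$, each of them the
restriction of the next, defines a flat formal scheme $\X$ with
$\calo_\X=\varprojlim A_n$, and a line bundle
$\LL=\varprojlim M_n=\varprojlim M_n/t^nM_n$ on it. The brackets pass
to the limit. So a formal moment system extending $\langle X,L\rangle$
is the same thing as such a sequence.

Let $\langle A,M\rangle$ be a system of order $n$. To extend it to
order $n+1$, we have to supply two pieces of data:
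\begin{itemize}
\item[(a)] a deformation $B$ of order $n+1$ with $B/t^{n+1}B=A$, and a
structure of a Poisson $B$-module on $M$ which has $H_t=\id$ and
induces the given structure on $M/t^nM$;
\item[(b)] an invertible $B$-module $N$ with $N/t^{n+1}N=M$.
\end{itemize}
We call the data (a) a {\em prolongation} of $\langle A,M\rangle$.
Note that no bracket is required on $N$.

Here is the formula. Let $A^+\subset A\times\eend_k(M)$ be the sheaf of
pairs $(a,D)$ such that
\begin{equation}\label{pairs}
[D,c]=\{a,c\}\ \text{ for all }c\in A,
\qquad D\text{ induces }H_a\text{ on }M/t^nM.
\end{equation}
(By the first condition, $D$ commutes with $t$, so the second makes
sense.) Set
\begin{equation}\label{ops}
\begin{gathered}
(a,D)(b,E)=(ab,\,aE+bD),\qquad
\{(a,D),(b,E)\}=(\{a,b\},\,[D,E]),\\
\tau=(t,\id),\qquad H_{(a,D)}=D,
\end{gathered}
\end{equation}
and let $p:A^+\to A$ be the first projection.

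\begin{lemma}\label{key}
The sheaf $A^+$, with $t$ acting as $\tau$, is a prolongation of
$\langle A,M\rangle$. Every prolongation of $\langle A,M\rangle$ is
isomorphic to it.
\end{lemma}

\begin{proof}
{\em Poisson structure.} The product in \eqref{ops} is that of the
trivial square-zero extension of $A$ by the left $A$-module
$\eend_k(M)$, and the bracket is that of the product of two Lie
algebras. Both operations preserve the first condition in
\eqref{pairs}, since
\begin{gather*}
[aE+bD,c]=a\{b,c\}+b\{a,c\}=\{ab,c\},\\
[[D,E],c]=\{a,\{b,c\}\}-\{b,\{a,c\}\}=\{\{a,b\},c\}.
\end{gather*}
They preserve the second by \eqref{p2} and \eqref{p3}. The Leibniz rule
for $(a,D)$, $(b,E)$, $(c,F)$ is the Leibniz rule in $A$ together with
the identity
$$
[D,bF+cE]=\big(\{a,b\}F+c[D,E]\big)+\big(b[D,F]+\{a,c\}E\big).
$$
Thus $A^+$ is a Poisson algebra with unit $(1,0)$, the map $p$ is a
Poisson homomorphism, and $\tau$ is a central section of $A^+$. The
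sheaf $M$ is an $A^+$-module via $p$. For this module, the axioms
\eqref{p1}--\eqref{p3} and the equality $H_\tau=\id$ hold by the very
definitions \eqref{pairs}, \eqref{ops}, and the structure induced on
$M/t^nM$ is the given one.

\smallskip
{\em Flatness.} The map $p$ is onto. Indeed, given $a$, choose locally
a generator $e$ of $M$ and a section $m\in M$ which lifts
$H_a(e\bmod t^n)$; then the operator $D(ce)=\{a,c\}e+cm$ satisfies
\eqref{pairs}. Further, $(0,D)$ lies in $A^+$ exactly when $D$ is
$A$-linear and vanishes modulo $t^n$. As $M$ is invertible, this means
that $\ker p=(0,t^nA)$. Now $\tau^j=(t^j,jt^{j-1})$, and $t^{n+1}=0$ in
$A$, so that
\begin{equation}\label{power}
\tau^{n+1}\cdot(a,D)=\big(0,\,(n+1)t^na\big).
\end{equation}
Since $n+1$ is invertible in $k$, we conclude that
$\ker p=\tau^{n+1}A^+$. Hence $A^+/\tau^{n+1}A^+=A$, and
$\tau^{n+2}=0$ by \eqref{power}. Finally, by \eqref{flat}, the
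expression \eqref{power} vanishes if and only if $a\in tA$, that is, if
and only if $(a,D)\in\tau A^+$. This is the condition \eqref{flat} in
order $n+1$. So $A^+$ is a prolongation.

\smallskip
{\em Uniqueness.} For any prolongation $B$, consider the map
$$
\varphi:B\to A^+,\qquad\varphi(b)=(b\bmod t^{n+1},\,H_b).
$$
It lands in $A^+$ by \eqref{p1} and (a). It preserves the product by
\eqref{p2} and the bracket by \eqref{p3}, it sends $t$ to $\tau$, and
it respects the actions on $M$. Moreover, it induces the identity on
the common quotient $A$, and therefore also on the kernels
$t^{n+1}B\cong\calo_X\cong\tau^{n+1}A^+$. Thus $\varphi$ is an
isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a prolongation $B$ of a system $\langle A,M\rangle$ of order $n$,
the ideal $t^{n+1}B\cong\calo_X$ has square zero. So we have an exact
sequence of sheaves of abelian groups
\begin{equation}\label{units}
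0\longrightarrow\calo_X\longrightarrow B^\times\longrightarrow
A^\times\longrightarrow1 .
\end{equation}

(i) If $H^2(X,\calo_X)=0$, then $H^1(X,B^\times)\to H^1(X,A^\times)$
is onto, so that $M$ lifts to an invertible $B$-module $N$. Taking
$B=A^+$, we see that every system of order $n$ extends to order $n+1$.
Start from $\langle\calo_X,L\rangle$ and pass to the limit.

(ii) Let $\langle B,N\rangle$ and $\langle B',N'\rangle$ be two
extensions of $\langle A,M\rangle$ to order $n+1$. By Lemma~\ref{key},
we may identify the prolongations $B$ and $B'$. By \eqref{units}, the
local isomorphisms $N\to N'$ which reduce to the identity of $M$ form
a torsor under $\calo_X$. If $H^1(X,\calo_X)=0$, this torsor has a
global section. Consequently, for two formal moment systems, every
isomorphism between their restrictions to order $n$ extends to order
$n+1$. Start from the identity of $\langle\calo_X,L\rangle$ and pass to
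the limit.
\end{proof}

\begin{remark}
When $X$ is a point, we have $A=k[t]/t^{n+1}$, and the inclusion
$A^+\subset A\times\eend_k(M)$ becomes the embedding
$k[t]/t^{n+2}\to A[\varepsilon]/\varepsilon^2$,
$t\mapsto t+\varepsilon$, of the $T^1$-lifting method. In general, the
identity operator of the line bundle plays the part of $\varepsilon$.
The characteristic of $k$ is used only once, to divide by $n+1$ in
\eqref{power}.
\end{remark}

\end{document}
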